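\documentclass[twocolumn,nofootinbib,aps,prd,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\def\nl{\nonumber\\}
\newcommand{\F}{\mathcal{F}}
\newcommand{\disc}{\textrm{disc}\,}
\newcommand{\BR}{\mathcal{B}}
\newcommand{\GeV}{{\,\textrm{GeV}}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\diff}{\text{d}}
\newcommand{\J}{J/\psi}
\newcommand{\Jp}{J/\psi\to\pi^0}

\begin{document}

\title{Unitarity bounds for the \boldmath{$J/\psi\to\pi^0\gamma^*$} transition form factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for $\Jp\ell^+\ell^-$ have so far relied on resonance models for the inelastic
part of the transition form factor. We show that unitarity bounds the discontinuity, channel
by channel, in terms of $e^+e^-\to\text{hadrons}$ cross sections and hadronic $\J$ decay
rates. With two stated limits on the size of residual contributions, this constrains the
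low-energy form factor for arbitrary line shapes and phases. The electron branching fraction
below $0.3\GeV$ is confined to $(2.56\ldots3.31)\times10^{-7}$, and the BESIII value exceeds
this range by $3.8\sigma$. From the published rate above $0.3\GeV$ we obtain
$\BR(\Jp\mu^+\mu^-)=(3.76\pm0.31\pm0.22)\times10^{-7}$, where the first uncertainty is
experimental and the second is a bound on the form factor dependence.
\end{abstract}

\maketitle

\section{Introduction}

Conversion decays of vector mesons probe electromagnetic transition form factors at timelike
momentum transfer~\cite{Landsberg}. For $\omega$ and $\phi$, these form factors can be
reconstructed from the three-pion decay amplitudes~\cite{omegaTFF}. Kubis and
Niecknig~\cite{KN} carried this construction over to $\Jp\gamma^*$. They found that two-pion
states supply about 80\% of the real-photon amplitude. Adding an effective $\rho'(1450)$ and
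a charmonium monopole with estimated couplings, they predicted branching fractions of
$(5.5\ldots6.4)\times10^{-7}$ for electrons and $(2.7\ldots3.3)\times10^{-7}$ for muons.
The two-pion part was reexamined in Ref.~\cite{JPAC}.

BESIII has since measured the electron spectrum, with the result
$\BR(\Jp e^+e^-)=(8.06\pm0.31\pm0.38)\times10^{-7}$~\cite{BES}. These data have been fitted
dispersively, including $\rho$--$\omega$ mixing, by Cao \textit{et al.}~\cite{Cao}, and in
resonance chiral theory by Zhang \textit{et al.}~\cite{Zhang}. The latter authors predict
$(4.80\pm0.38)\times10^{-7}$ for the muon mode. They also note a tension between the first
data bin and the rate for $\Jp\gamma$.

None of these analyses controls the multipion contributions without a model. It is therefore
unclear whether a disagreement with experiment is due to the model or to the data. In
Ref.~\cite{KN}, the large branching fractions into five and more pions were considered hard
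to exploit without a partial-wave analysis. We show that, after one subtraction, they do
yield useful bounds. Our tool is the Schwarz inequality applied to the unitarity sum. This
idea has a long history for vertex functions~\cite{DFH} and for the phase of the pion form
factor~\cite{EL}, and bounds of a different type exist for the $\omega\pi$ form
factor~\cite{ACK}. We are not aware of an earlier use of hadronic decay rates to bound the
$\Jp\gamma^*$ form factor.

After fixing the notation in Sec.~\ref{sec:def}, we derive the bound in Sec.~\ref{sec:disp}
and evaluate it for $2\pi$, $3\pi$, $4\pi$, and $K\bar K$ states. Section~\ref{sec:results}
converts it into two-sided limits on the dilepton rates and compares these with experiment
and with earlier predictions. Section~\ref{sec:sum} summarizes the results.

\section{Definitions, kinematics}\label{sec:def}

We use the form factor $f(s)\equiv f_{\psi\pi^0}(s)$ of Ref.~\cite{KN},
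\beq
\langle\psi(p_V)|j_\mu(0)|\pi^0(p)\rangle
=-i\epsilon_{\mu\nu\alpha\beta}\epsilon^{\nu*}p^\alpha q^\beta f(s),
\eeq
with $q=p_V-p$ and $s=q^2$, and we write $F(s)=f(s)/f(0)$. Let
$\lambda(s)=(M_\psi^2-M_{\pi^0}^2-s)^2-4M_{\pi^0}^2s$ and
$\Phi(s)=[\lambda(s)/\lambda(0)]^{3/2}$. To lowest order in $\alpha$, the radiative width and
the dilepton spectra are~\cite{KW,Landsberg}
\begin{align}
\Gamma_\gamma&=\frac{\alpha\,\lambda^{3/2}(0)}{24M_\psi^3}|f(0)|^2,\label{eq:width}\\
\diff\BR_{\ell\ell}&=C\,\frac{\diff s}{s}\,w_\ell(s)\,\Phi(s)\,|F(s)|^2,\qquad
C=\frac{\alpha\BR_\gamma}{3\pi}.\label{eq:rate}
\end{align}
Here $w_\ell=\beta(3-\beta^2)/2$ with $\beta=\sqrt{1-4m_\ell^2/s}$, and $w_\ell=0$ below
threshold. We take $\BR_\gamma\equiv\BR(\Jp\gamma)=3.39(8)\times10^{-5}$ and
$\BR_{3\pi}\equiv\BR(\J\to3\pi)=2.00(7)\%$~\cite{PDG}, so that $C=0.2625\times10^{-7}$.
The total width of the $\J$ drops out of all our bounds. Radiative
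corrections~\cite{radcorr} are not included.

For a hadronic channel $X$ of invariant mass squared $x$, we introduce two positive measures,
\beq
\diff\mu_X=\frac{\alpha}{3\pi}R_X(x)\frac{\diff x}{x},\qquad
\diff n_X=\frac{\diff\Gamma(\Jp X)}{\Gamma_\gamma}.
\eeq
$R_X$ is the contribution of $X$ to the $R$ ratio. In $\diff n_X$, a decay is counted once for
each $\pi^0$ that recoils against a system $X$. The moments of $\mu_X$ are known from
hadronic vacuum polarization:
\beq\label{eq:moments}
\Delta\alpha^X(M_Z^2)\ge\int\diff\mu_X,\qquad
a_\ell^X=\frac{\alpha m_\ell^2}{3\pi}\int\frac{\diff\mu_X}{x}\hat K_\ell(x).
\eeq
The first relation holds for channels below the $Z$ mass. The standard kernel $\hat K_\ell$
increases monotonically to 1, and $\hat K_e=1$ to ample accuracy~\cite{KNT}. We abbreviate
$D_X=\int\diff\mu_X/x$, and set $x_\pi=4M_\pi^2$, $x_0=(0.6\GeV)^2$, and $x_1=(1.937\GeV)^2$.
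Dimensionful numbers without units are in powers of GeV.

\section{Dispersive analysis}\label{sec:disp}

We start from a once-subtracted dispersion relation,
\beq\label{eq:DR}
F(s)=1+s\int_{x_\pi}^\infty\frac{\diff\nu(x)}{x-s-i\epsilon},\qquad
\diff\nu=\frac{\disc F(x)}{2\pi i}\frac{\diff x}{x}.
\eeq
The measure $\nu=\sum_X\nu_X$ is complex, because the $\J$ is unstable. The sum rule of
Ref.~\cite{KN} reads $\int\diff\nu=1$, but we do not need to impose it.

As is standard, we assume that Eq.~\eqref{eq:DR} holds and that for $x\le x_1$ the
discontinuity is the unitarity sum over physical amplitudes $\Jp X$. Note that
$x_1<(M_\psi^2-M_\pi^2)/2$, so the deformation of the angular integral known from
Khuri--Treiman equations~\cite{Cao} does not arise. We use isospin symmetry for $\J\to3\pi$
and $\J\to5\pi$. Two further assumptions, Eqs.~\eqref{eq:H1} and \eqref{eq:H2}, are stated
where they enter.

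\subsection{Bound on the discontinuity}

Work in the rest frame of $X$, with the quantization axis along the $\pi^0$ momentum. Let $v$
be the amplitude for $\Jp X$ with $\J$ spin projection $+1$. Let
$u=\langle X|\varepsilon\cdot j(0)|0\rangle$, where $\varepsilon$ is the matching transverse
polarization vector. We denote the integral of $u^*v$ over the phase space of $X$ by $(u,v)$.
For transverse polarizations, the tensor multiplying $f$ has modulus $\lambda^{1/2}/2$.
Unitarity and the definition of $R_X$ then give
\beq
\frac{\lambda^{1/2}}{2}\,|\disc f^X|=|(u,v)|,\qquad (u,u)=\frac{xR_X}{6\pi}.
\eeq
By parity, the spin projections $\pm1$ contribute equally to the decay rate. The projection 0
can only increase it, so
\beq
\frac{\diff\Gamma(\Jp X)}{\diff x}\ge\frac{\lambda^{1/2}}{48\pi^2M_\psi^3}\,(v,v).
\eeq
From $|(u,v)|^2\le(u,u)(v,v)$ we obtain
\beq
|\disc f^X|^2\le\frac{32\pi xR_XM_\psi^3}{\lambda^{3/2}}\,\frac{\diff\Gamma(\Jp X)}{\diff x}.
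\eeq
Dividing by $4\pi^2x^2|f(0)|^2$ and using Eq.~\eqref{eq:width}, we arrive at
\beq\label{eq:master}
\bigg|\frac{\diff\nu_X}{\diff x}\bigg|^2\le\frac{1}{\Phi(x)}\,
\frac{\diff\mu_X}{\diff x}\,\frac{\diff n_X}{\diff x}.
\eeq
Since $u$ has $J^P=1^-$, one may restrict $n_X$ to this partial wave.

For $\pi^+\pi^-$, the $P$ wave contains a single state, and Eq.~\eqref{eq:master} becomes an
equality. This provides a check of the normalization. Let $\sigma=\sqrt{1-x_\pi/x}$, let
$F_\pi^V$ be the pion form factor, and let $f_1$ be the $\J\to3\pi$ $P$ wave. Then
\begin{align}
\frac{\diff\nu}{\diff x}&=\frac{\sigma^3F_\pi^{V*}f_1}{96\pi^2f(0)},\qquad
\frac{\diff\mu}{\diff x}=\frac{\alpha\sigma^3|F_\pi^V|^2}{12\pi x},\nl
\frac{\diff n}{\diff x}&=\frac{x\sigma^3\Phi|f_1|^2}{768\pi^3\alpha|f(0)|^2},
\end{align}
where the first expression is the discontinuity used in Ref.~\cite{KN}. These indeed saturate
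Eq.~\eqref{eq:master}.

A second application of the Schwarz inequality removes the need for differential data. For
any positive weight $\xi(x)$,
\beq\label{eq:SigmaX}
\Sigma_X\equiv\int\frac{|\diff\nu_X|}{x}\le
\bigg[D_X\,\max_x\frac{1}{x\,\Phi\,\xi}\int\xi\,\diff n_X\bigg]^{1/2}.
\eeq
We use $\xi=1$ except for four pions. The functions to be maximized below are convex, so their
maxima lie at the ends of the mass ranges.

\subsection{\boldmath{$\pi\pi$} intermediate states}

Crossing symmetry limits the share of $\J\to3\pi$ decays in the low-energy $\pi^+\pi^-$
$P$ wave, without any truncation of the partial-wave series. The decay rate is proportional
to $\|\F\|^2=\int\diff s\,\diff t\,\phi\,|\F|^2$, where $\F(s,t,u)$ is totally symmetric and
\begin{align}
\phi&=stu-M_\pi^2(M_\psi^2-M_\pi^2)^2=stu-1.784,\nl
s+t+u&=M_\psi^2+3M_\pi^2=9.649.
\end{align}
At fixed $s$ we have $\phi\propto(t-t_-)(t_+-t)\propto\sin^2\theta_s$. Hence $f_1(s)$ is the
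average of $\F$ over $t$ with weight $\phi$. The map $P_s:\F\mapsto\theta(1-s)f_1(s)$ is thus
an orthogonal projector, and so are its analogs $P_t$ and $P_u$.

Let $\kappa$ be the largest fraction of the weight $\phi$ at $t<1$, for fixed $s\le1$. For
functions $A(s)$ and $B(t)$ that vanish above $1\GeV^2$,
\begin{align}
|\langle A,B\rangle|^2&\le\int\phi\,|A|^2\theta(1-t)\int\phi\,|B|^2\theta(1-s)\nl
&\le\kappa^2\|A\|^2\|B\|^2 .
\end{align}
The three norms $\|P_i\F\|$ have a common value $a$. Therefore
\beq
3a^2=\Big\langle\F,\sum_iP_i\F\Big\rangle\le\|\F\|\sqrt{3a^2(1+2\kappa)},
\eeq
which means $a^2\le(1+2\kappa)\|\F\|^2/3$.

To evaluate $\kappa$, note that for $s\le1$ the condition $\phi\ge0$ implies
$t_-\ge1.784/8.649>0.206$. The fraction in question vanishes if $t_-\ge1$. Otherwise it equals
$3y^2-2y^3$, with
\beq
y=\frac{1-t_-}{t_+-t_-}\le\frac{1-t_-}{8.649-2t_-}<0.0964 .
\eeq
Hence $\kappa<0.0262$, and the $P$-wave yield below $1\GeV$ obeys
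\beq\label{eq:yield}
n_{\pi\pi}(x<1)\le0.351\,\frac{\BR_{3\pi}}{\BR_\gamma}=207.1 .
\eeq

For $\mu_{\pi\pi}$, we use the contributions to $a_\mu$ from the four windows of width
$0.1\GeV$ between $0.6$ and $1\GeV$. They are $104.7$, $198.4$, $66.6$, and $15.2$ in units of
$10^{-10}$~\cite{CHS,WP}. At the lower edges of the windows, $\hat K_\mu>0.832$, $0.861$,
$0.882$, and $0.899$, and Eq.~\eqref{eq:moments} gives the limits on $D_X$ in
Table~\ref{tab:channels}. The four windows share the yield~\eqref{eq:yield}, so their products
$D_X\max(1/x\Phi)$ are added under the square root in Eq.~\eqref{eq:SigmaX}. Above $1\GeV$,
the difference between Refs.~\cite{KNT} and \cite{CHS} is about $9\times10^{-10}$. We allow
for $12\times10^{-10}$ and for the full yield $\BR_{3\pi}$.

\begin{table}
\caption{Evaluation of Eq.~\eqref{eq:SigmaX}. All entries in the last four columns are upper
limits, and the last three are in $\text{GeV}^{-2}$.}
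\label{tab:channels}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$X$ & $\sqrt{x}/\text{GeV}$ & $\int\xi\,\diff n_X$ & $10^4D_X$ & $1/(x\Phi\xi)$ & $\Sigma_X$\\
\hline
$\pi\pi$ & $0.6$--$0.7$ & & 14.6 & 3.12 & \\
 & $0.7$--$0.8$ & & 26.7 & 2.40 & \\
 & $0.8$--$0.9$ & & 8.8 & 1.93 & \\
 & $0.9$--$1.0$ & & 2.0 & 1.62 & \\
 & $0.6$--$1.0$ & 207.1 & & & 1.64\\
$\pi\pi$ & $1.0$--$1.937$ & 590 & 1.53 & 1.40 & 0.36\\
$3\pi$ & $0.6$--$1.937$ & 413 & 6.08 & 3.12 & 0.89\\
$K\bar K$ & $2M_K$--$1.937$ & 177 & 4.55 & 1.42 & 0.34\\
$4\pi$ & $0.8$--$1.937$ & 1574 & 4.19 & 2.06 & 1.17\\
\hline
sum & & & & & 4.40
\end{tabular}
\end{ruledtabular}
\end{table}

The same input limits the two-pion share of the real-photon sum rule. We have $1/\Phi\le1.232$
below $0.8\GeV$, and $1/\Phi$ exceeds this value by at most $0.074$ and $0.163$ in the two
upper windows. With $\Delta\alpha^{\pi\pi}(M_Z^2)=34.30\times10^{-4}$~\cite{KNT}, this gives
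$\int_{x<1}\diff\mu_{\pi\pi}/\Phi\le43.12\times10^{-4}$. Equations~\eqref{eq:master} and
\eqref{eq:yield} then imply
\beq\label{eq:sumrule}
\bigg|\int_{x<1}\diff\nu_{\pi\pi}\bigg|\le0.945(20)
\eeq
for any $\J\to3\pi$ amplitude, where the error is due to $\BR_{3\pi}$ and $\BR_\gamma$. The
Khuri--Treiman values of $0.80$ to $0.85$~\cite{KN,JPAC,Cao} are close to this ceiling.

A narrow resonance saturates the Schwarz inequalities, so a two-pion continuum cannot do much
better than a $\rho$ pole with the same yield. Indeed,
$\BR(\J\to\rho^0\pi^0)=6.2\times10^{-3}$ and
$\Gamma(\rho\to e^+e^-)=7.04\,\text{keV}$~\cite{PDG} give a share of $0.91$ (compare
Ref.~\cite{Rosner}). We thus do not confirm the strong enhancement over vector-meson dominance
reported in Ref.~\cite{KN}.

It remains to treat $x<x_0$, where the cut overlaps with the dilepton masses of interest. The
measured Dalitz plot is concentrated in the $\rho$ bands~\cite{BES3pi}, and we assume that at
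most 2\% of the decays have a $\pi^+\pi^-$ $P$ wave below $0.6\GeV$:
\beq\label{eq:H1}
n_0\equiv n_{\pi\pi}(x<x_0)\le0.02\,\frac{\BR_{3\pi}}{\BR_\gamma}=11.8 .
\eeq
This can be checked directly in the data. For $f_1\propto F_\pi^V$, the fraction is roughly 1\%.
In the same region, the pion form factor satisfies $\sigma|F_\pi^V|^2\le100\,x^2\Phi$. The
condition is tightest near $x=0.1$, where it requires $|F_\pi^V|^2\le2.05$, while the actual
value is about $1.6$~\cite{CHS}. Equivalently,
\beq\label{eq:env}
\frac{1}{\Phi}\frac{\diff\mu_{\pi\pi}}{\diff x}\le\gamma\,(x-x_\pi),\qquad
\gamma=\frac{25\alpha}{3\pi}.
\eeq

Define $g(s)=\int_{x<x_0}\diff\nu_{\pi\pi}/(x-s-i\epsilon)$ and
$G(S)^2=\int_0^S\diff s\,|g|^2$ for $x_\pi<S<x_0$. We split the $x$ integral at a point $x_*$
between $S$ and $x_0$, and call the two yields $n'$ and $n''$. The Cauchy transform has norm
$2\pi$ on $L^2(\mathbb{R})$. By Eqs.~\eqref{eq:master} and \eqref{eq:env}, the part $x<x_*$
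therefore has squared norm at most $4\pi^2\gamma(x_*-x_\pi)n'$. For the part $x>x_*$, the
Schwarz inequality at fixed $s$, followed by integration over $s$, bounds the squared norm by
\beq
n''\gamma\int_{x_*}^{x_0}\diff x\,\frac{S(x-x_\pi)}{x(x-S)} .
\eeq
Adding the two norms and maximizing at fixed $n'+n''=n_0$, we find
\begin{align}
G(S)^2\le n_0\gamma\bigg[&4\pi^2(x_*-x_\pi)+x_\pi\ln\frac{x_0}{x_*}\nl
&+(S-x_\pi)\ln\frac{x_0-S}{x_*-S}\bigg].
\end{align}
The choices $x_*=0.091$ and $x_*=0.255$ give, respectively,
\beq\label{eq:G}
G(0.09)\le0.40,\qquad G(0.25)\le1.32 .
\eeq

\subsection{Multipion and kaon states}

For $3\pi$, $K\bar K$, and $4\pi$ states below $x_1$, the contributions to $a_e$ are $12.29$,
$9.19$, and $8.47$ in units of $10^{-14}$~\cite{KNT}. These determine $D_X$. The first two
channels contain the $\omega$ and the $\phi$. We neglect the multipion tails below $0.6\GeV$;
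the entire $3\pi$ range below $0.66\GeV$ carries only $2\times10^{-4}$ of
$a_\mu^{3\pi}$~\cite{KNT}.

The $3\pi$ yield is at most twice $\BR(\J\to\pi^+\pi^-2\pi^0)\approx0.5\%$~\cite{BaBar4pi},
and we round this branching fraction up to $0.7\%$. The $K\bar K$ yield is at most
$\BR(\J\to K^+K^-\pi^0)+\BR(\J\to K_SK_L\pi^0)\approx0.5\%$~\cite{PDG}, which we round up to
$0.6\%$.

For four pions, we choose as weight the scaled energy of the recoiling pion,
\beq
\xi=\frac{2E_{\pi^0}}{M_\psi}=1-\frac{x-M_{\pi^0}^2}{M_\psi^2}.
\eeq
In an isoscalar multipion state, the neutral pions carry one third of the energy on average.
Thus
\beq
\int\xi\,\diff n_{4\pi}\le\frac{2}{3}\,\frac{\BR(\J\to5\pi)}{\BR_\gamma},
\eeq
whatever the resonance content of the decay. The modes $2(\pi^+\pi^-)\pi^0$ and
$\pi^+\pi^-3\pi^0$ add up to about 7\%~\cite{PDG,BaBar5pi}, and we use 8\%. The result,
$\Sigma_{4\pi}\le1.17\GeV^{-2}$, takes the place of the $\rho'$ model. The analogous limit on
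$|\int\diff\nu_{4\pi}|$ exceeds unity, so the subtraction in Eq.~\eqref{eq:DR} is essential.

\subsection{Heavier states and charmonium}

The channels treated so far account for 97\% of $a_e$ below $x_1$. We collect all other states
with $x>x_0$, including charmonium, in a remainder $\nu_r$. Its shape and phase are left free,
and we assume only that
\beq\label{eq:H2}
\Sigma_r=\int\frac{|\diff\nu_r|}{x}\le0.6\GeV^{-2}.
\eeq
This admits a contribution as large as the whole real-photon amplitude at $1.3\GeV$, or more
than five times as large at the $\J$ mass. For comparison, the largest $\rho'$ and charmonium
terms of Ref.~\cite{KN} correspond to about $0.11$ and $0.03\GeV^{-2}$.

Together with Table~\ref{tab:channels}, we have
\beq
\Sigma\equiv\int_{x>x_0}\frac{|\diff\nu|}{x}\le5\GeV^{-2}.
\eeq
We also quote results for $\Sigma=2\GeV^{-2}$. This value covers two pions below $1\GeV$, the
$\omega$ pole ($0.12\GeV^{-2}$), and inelastic terms of the size adopted in Ref.~\cite{KN},
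again with arbitrary phases.

\section{Results and discussion}\label{sec:results}

For $0\le s<x_0\le x$ we have $1/(x-s)\le1/[x(1-s/x_0)]$. Equation~\eqref{eq:DR} therefore
confines the form factor to
\beq\label{eq:band}
|F(s)-1-s\,g(s)|\le\Sigma\,h(s),\qquad h(s)=\frac{s}{1-s/x_0},
\eeq
with $g$ limited by Eq.~\eqref{eq:G}.

To pass to rates, let $0\le k(s)\le1$ be a weight supported in $s\le S$, and define
\beq
\|\chi\|_k^2=\int\frac{\diff s}{s}\,k\,\Phi\,|\chi|^2,\quad I=\|F\|_k^2,\quad I^0=\|1\|_k^2 .
\eeq
Since $\Phi\le1$, Eq.~\eqref{eq:band} bounds the scalar product of $1$ and $F-1$ by $p$, and
the norm of $F-1$ by $r$, where
\begin{align}
p&=\Sigma\int\frac{\diff s}{s}\,k\,h+G(S)\bigg[\int\diff s\,k^2\bigg]^{1/2},\nl
r&=\Sigma\,\|h\|_k+G(S)\sqrt{\max(sk)} .
\end{align}
Expanding the square and using the triangle inequality, respectively, we obtain
\beq\label{eq:enclose}
I^0-2p\le I\le I^0+2p+r^2,\qquad \big|\sqrt{I}-\sqrt{I^0}\big|\le r .
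\eeq

We need four weights. With $s_c=(0.3\GeV)^2$ and $s_2=(0.5\GeV)^2$, they are
\begin{align}
&k_1=w_e,\quad k_2=w_e-w_\mu,\quad k_3=w_\mu &&(s<s_c),\nl
&k_4=w_\mu(s_2)-w_\mu(s) &&(s_c<s<s_2).
\end{align}
All integrals are elementary. The $I^0$ follow from $\Phi\simeq1-0.315\,s+0.033\,s^2$ and
\begin{align}
\int_0^s\frac{\diff s'}{s'}\,w_\ell&=\ln\frac{1+\beta}{1-\beta}-2\beta+\frac{\beta^3}{3},\nl
\int_0^s\diff s'\,w_\ell&=s\beta^3 .
\end{align}
For $p$ and $r$, we use the following values on the interval $(0,s_c)$:
\begin{align}
\int\frac{\diff s}{s}\,h&=0.1036, & \int\frac{\diff s}{s}\,h^2&=5.92\times10^{-3},\nl
\int\diff s\,w_\mu&=0.0322, & \int\diff s\,s\,w_\mu&=2.26\times10^{-3}.
\end{align}
For $k_2$ we insert $h/s\ge1+s/x_0$ and $h\ge s$ in the subtracted muon terms, and use
$k_2^2\le k_2$. For $k_3$ we use $h\le4s/3$ and $w_\mu(s_c)=0.886$.

Above threshold, $s(1-w_\mu)$ is a power series in $1/s$ with positive coefficients, and is
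therefore decreasing and convex. This gives $\max(sk_2)=4m_\mu^2$. It also shows that $sk_4$
lies below its chord, $sk_4\le0.0571\,(s_2-s)$, from which $\|h\|_{k_4}\le0.048$. The resulting
limits are collected in Table~\ref{tab:weights}. We use the first inequality in
Eq.~\eqref{eq:enclose} for $k_{1,2}$ and the second for $k_{3,4}$.

\begin{table*}
\caption{Limits on the integrals $I_i$ from Eq.~\eqref{eq:enclose}, with $\Sigma$ in
$\text{GeV}^{-2}$. The coefficients in $p$ and $r$ are rounded up.}
\label{tab:weights}
\begin{ruledtabular}
\begin{tabular}{cccccc}
weight & $I^0$ & $p$ & $r$ & $I$ for $\Sigma=5$ & $I$ for $\Sigma=2$\\
\hline
$k_1$ & 11.056 & $0.104\,\Sigma+0.120$ & $0.077\,\Sigma+0.120$ & $9.77\ldots12.60$ & $10.40\ldots11.79$\\
$k_2$ & 10.592 & $0.066\,\Sigma+0.097$ & $0.061\,\Sigma+0.085$ & $9.73\ldots11.60$ & $10.13\ldots11.10$\\
$k_3$ & 0.463 & --- & $0.064\,\Sigma+0.113$ & $0.06\ldots1.24$ & $0.19\ldots0.85$\\
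$k_4$ & $\le0.0335$ & --- & $0.048\,\Sigma+0.127$ & $\le0.31$ & $\le0.17$
\end{tabular}
\end{ruledtabular}
\end{table*}

Let $\BR_<$ and $\BR_>$ be the electron branching fractions below and above $s_c$, so that
$\BR_<=CI_1$. Above $s_c$ we can set $w_e=1$, and the muon spectrum is $w_\mu\,\diff\BR_{ee}$.
In that region $0\le1-w_\mu\le0.013+k_4$, because $w_\mu$ increases and $w_\mu(s_2)>0.987$.
It follows that
\begin{align}
0.987\,\BR_>+C(I_3-I_4)&\le\BR_{\mu\mu}\le\BR_>+CI_3,\nl
0\le\BR_{ee}-\BR_{\mu\mu}-CI_2&\le CI_4+0.013\,\BR_> .
\end{align}
For $\Sigma=5\GeV^{-2}$, we thus arrive at our main result:
\begin{gather}
9.77\,C\le\BR_<\le12.60\,C,\label{eq:R1}\\
9.73\,C\le\BR_{ee}-\BR_{\mu\mu}\le11.91\,C+0.013\,\BR_>,\label{eq:R2}\\
0.987\,\BR_>-0.25\,C\le\BR_{\mu\mu}\le\BR_>+1.24\,C.\label{eq:R3}
\end{gather}
These inequalities hold for every form factor that satisfies the assumptions of
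Sec.~\ref{sec:disp}. No dilepton data have been used to derive them.

Equation~\eqref{eq:R1} predicts $\BR_<=(2.56\ldots3.31)\times10^{-7}$, up to the 2.4\% error
of $\BR_\gamma$. BESIII reports $\BR_<=(4.41\pm0.18\pm0.21)\times10^{-7}$~\cite{BES}. This lies
$3.8\sigma$ above the upper limit, or $4.6\sigma$ for $\Sigma=2\GeV^{-2}$. The tension noticed
in Ref.~\cite{Zhang} therefore cannot be removed by any form factor in this class.

This conclusion survives a large violation of Eq.~\eqref{eq:H2}. According to
Table~\ref{tab:weights}, the BESIII central value requires $\Sigma>16.8\GeV^{-2}$. The omitted
hadronic channels between $0.8\GeV$ and $\sqrt{x_1}$ have
$a_e=3.07\times10^{-14}$~\cite{KNT}, and energy conservation alone gives
$\int\xi\,\diff n\le2/\BR_\gamma$. By Eq.~\eqref{eq:SigmaX}, they add at most $4.3\GeV^{-2}$ to
the sum in Table~\ref{tab:channels}. The states above $x_1$ would have to supply another
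$8\GeV^{-2}$. Their total weight $\int|\diff\nu|$ would then be 30 times the real-photon
amplitude.

Equation~\eqref{eq:R2} gives $\BR_{ee}-\BR_{\mu\mu}=(2.55\ldots3.18)\times10^{-7}$ for the
value of $\BR_>$ quoted below. The predictions of Refs.~\cite{KN,Zhang} pass this test. The
effective-Lagrangian results of Refs.~\cite{Chen,Yan}, as listed in Table~II of
Ref.~\cite{Zhang}, have differences of $9.1\times10^{-7}$ and $9.9\times10^{-7}$. They are
excluded, unless different cuts are understood for the two lepton flavors.

For the absolute rates we need a single number from the dilepton measurement. The difference
of the two BESIII branching fractions is
\beq\label{eq:Bgt}
\BR_>=(3.65\pm0.25\pm0.17)\times10^{-7}.
\eeq
Here we have treated the low-mass events as a subset of the full sample, and the systematic
errors, which are about 4.7\% in both cases, as fully correlated. Equations~\eqref{eq:R1} and
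\eqref{eq:R3} then yield
\begin{align}\label{eq:BR}
\BR(\Jp e^+e^-)&=(6.59\pm0.31\pm0.38)\times10^{-7},\nl
\BR(\Jp\mu^+\mu^-)&=(3.76\pm0.31\pm0.22)\times10^{-7}.
\end{align}
The first errors are experimental. The second are not standard deviations, but cover the
entire range allowed for the form factor. For $\Sigma=2\GeV^{-2}$, the two results become
$6.56\pm0.31\pm0.19$ and $3.74\pm0.31\pm0.14$ in the same units.

The form factor dependence of the muon rate is thus at most 6\%, or 4\% if the inelastic terms
have the size assumed in Ref.~\cite{KN}. This compares with the 10\% model range of that work.
Reference~\cite{Zhang} finds $7.70\pm0.57$ and $4.80\pm0.38$ for the two modes within its
model, and lists $7.03^{+0.62}_{-0.60}$ and $4.15^{+0.58}_{-0.50}$ from another analysis. Our
total errors are comparable or somewhat smaller, and involve no parametrization of the
resonances.

There are two limitations. First, we do not predict the spectrum in the resonance region, and
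our inelastic bounds are too weak to fix $\BR_>$ from hadronic data alone. Second,
Eq.~\eqref{eq:BR}, unlike Eqs.~\eqref{eq:R1}--\eqref{eq:R3}, is conditional on
Eq.~\eqref{eq:Bgt}. It presumes that the excess in the BESIII data is confined to low masses,
as the first-bin tension suggests. If the excess were a common normalization factor,
$\BR_{\mu\mu}$ would be near $2.6\times10^{-7}$. If instead the total were right and only its
division at $s_c$ were wrong, Eq.~\eqref{eq:R2} would give about $5.2\times10^{-7}$. The fit to
the binned spectrum in Ref.~\cite{Zhang} lies closer to this last case. BESIII has recently
observed $\J\to\eta\mu^+\mu^-$~\cite{BESmu}, and the corresponding $\pi^0$ measurement could
distinguish between these possibilities.

\section{Summary}\label{sec:sum}

We have bounded the discontinuity of the $\Jp\gamma^*$ form factor by the geometric mean of
the $R$ ratio and the $\pi^0$ recoil spectrum in hadronic $\J$ decays. Crossing symmetry and an
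energy sum rule reduce the required decay information to branching fractions. In this way the
$\rho$, $\omega$, $\phi$, and four-pion contributions are constrained without resonance models
or assumptions on their phases. Two-pion states below $1\GeV$ can supply at most $94.5(2.0)\%$
of the real-photon amplitude.

With size limits on the low-mass two-pion yield and on the remaining heavy states, we have
obtained two-sided bounds on the low-mass electron rate and on the difference between the
electron and muon rates. The published low-mass rate violates its bound by $3.8\sigma$, which
calls for a reexamination of that measurement or of $\BR(\Jp\gamma)$. The muon branching
fraction is fixed to within 6\% by the electron rate above $0.3\GeV$, so its precision is now
limited mainly by experiment.

\end{document}
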